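# A short proof of the global stability of vacuum for the relativistic Vlasov–Maxwell–Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Li proved that the relativistic Vlasov–Maxwell–Boltzmann system has global decaying solutions for a small distribution function and an arbitrarily large field, uniformly in the speed of light $c\ge1$. We give a short, self-contained proof under weaker hypotheses, which allow nonzero total charge. It uses no null frame, no Carleman representation and no representation formula for derivatives of the field. One factor $1/c$ in the original bound for the magnetic field is false as printed, and we prove the correct form of that bound.

## 1. Introduction

### The system

Fix $c\ge1$ and $\gamma\in(-2,0]$. Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and
$$v_0=\sqrt{c^2+|v|^2},\quad \Gamma=\Gamma_v=\frac{v_0}c,\quad b=\frac v{v_0},\quad \hat v=cb,\quad x^0=ct,\quad \partial_0=\frac1c\partial_t .$$
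Note that $1\le\Gamma\le\langle v\rangle$ and $1-|b|\ge 1/(2\Gamma^2)$.

The unknowns are $f(t,x,v)$ and $F=(E,B)(t,x)$, for $t\ge0$ and $x,v\in\mathbb R^3$. Put $T=\partial_t+\hat v\cdot\nabla_x$ and $K=E+b\times B$. Put $j^\mu=j^\mu[f]=\int b^\mu f\,dv$ with $b^0=1$, and $j=(j^1,j^2,j^3)$. The system is
$$Tf+K\cdot\nabla_vf=Q(f,f),\tag{1}$$
$$\partial_0E=\nabla\times B-j,\quad \partial_0B=-\nabla\times E,\quad \nabla\cdot E=j^0,\quad\nabla\cdot B=0.\tag{2}$$
The collision operator $Q=Q^+-Q^-$ is
$$Q(h,f)=\int_{\mathbb R^3}\!\int_{\mathbb S^2}\mathcal B\,\big(h(u')f(v')-h(u)f(v)\big)\,d\omega\,du,\qquad \mathcal B=\frac{c\,g^\gamma\sqrt{g^2+4c^2}}{4u_0v_0}\,\sigma_0(\vartheta).$$
Here $g^2=g(u,v)^2=|u-v|^2-(u_0-v_0)^2$, the function $\sigma_0\ge0$ is bounded, and $\vartheta$ is the scattering angle in the centre-of-momentum frame. The outgoing momenta are
$$v',u'=\tfrac12(u+v)\pm\tfrac g2\,\mathsf A\omega,$$
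where $\mathsf A$ fixes $(u+v)^\perp$ and stretches $u+v$ by the factor $(u_0+v_0)/\sqrt{g^2+4c^2}\ge1$. Collisions conserve $u+v$, $u_0+v_0$ and $g$.

The letter $Z$ denotes a translation $\partial_0,\dots,\partial_3$, the scaling $S=t\partial_t+x\cdot\nabla_x$, or a component of
$$\Omega=t\nabla_x+c^{-1}x\,\partial_0\qquad\text{or}\qquad R=x\times\nabla_x .$$
The lifts $\hat Z$ are
$$\partial_\mu,\qquad S,\qquad \hat\Omega=\Omega+\Gamma\nabla_v,\qquad \hat R=R+v\times\nabla_v .$$
A product of $|\alpha|$ such fields is written $Z^\alpha$ or $\hat Z^\alpha$. Set
$$\tau_+=1+t+|x|,\qquad\tau_-=1+\big|t-|x|/c\big|,\qquad \Box=\partial_0^2-\Delta .$$
For a function $\phi(t,x)$, let $\phi^{\rm free}$ solve $\Box\phi^{\rm free}=0$ with the same Cauchy data as $\phi$. Thus $B^{\rm free}$ has data $(B_0,-\nabla\times E_0)$.

### The result

**Theorem.** *Let $N\ge2$ and $M>0$. There are $\epsilon_0,C>0$, depending only on $\gamma,\sup\sigma_0,N,M$, with the following property. Let $c\ge1$ and $0<\epsilon\le\epsilon_0$. Suppose that $\nabla\cdot E_0=\int f_0\,dv$, $\nabla\cdot B_0=0$, and*
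$$|\nabla_{x,v}^kf_0|\le\epsilon\,(\langle x\rangle\langle v\rangle)^{-3N-43}\quad(k\le N),\qquad|\nabla^kF_0|\le M\langle x\rangle^{-2-k}\quad(k\le N+1).\tag{3}$$
*Then (1)–(2) has a global $C^{N-1}$ solution with these data, and*
$$\Big|\int\langle v\rangle^5\hat Z^\alpha f\,dv\Big|\le\frac{C\epsilon}{\tau_+^3}\qquad(|\alpha|\le N-1),\tag{4}$$
$$|E|+|B|\le\frac{C_0M}{\tau_+\tau_-},\qquad|B-B^{\rm free}|\le\frac{C\epsilon}{c\,\tau_+\tau_-},\tag{5}$$
*where $C_0$ is absolute. If in addition $\langle x\rangle^2|B_0|+\langle x\rangle^3(|\nabla B_0|+|\nabla\times E_0|)\le M/c$, then*
$$|B|\le\frac{C_0M}{c\,\tau_+\tau_-}.\tag{6}$$
*If $f_0\ge0$, then $f\ge0$.*

The case $N=19$ gives Theorem 1.1 of Cao and Li [3], with the correction described below. They assume decay of order $1000$ for the derivatives of order up to $20$, which implies (3). Their scaling field is $S/c$, so (4) implies their estimate for $|\alpha|\le18$. By Gauss's law, their hypothesis on $E_0$ forces $\iint f_0=0$. Ours allows a Coulomb tail, and hence nonzero $f_0\ge0$.

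**A necessary correction.** In [3] the bound $|B|\lesssim M/(c\tau_+\tau_-)$ is asserted for all data. This cannot hold uniformly in $c$. Take $f_0=0$, $E_0=0$ and a fixed divergence-free $B_0\in C_c^\infty\setminus\{0\}$, and let $c\to\infty$ at $t=0$. By (5), the printed bound holds uniformly exactly when it holds for the explicit linear wave $B^{\rm free}$. If its constant may depend on $c$, it follows from (5) for all data.

### Previous work and what is new

For the collisionless system, small data solutions go back to Glassey and Strauss [7]. Bigorgne [1] and Wang [13] removed all support assumptions. Wei and Yang [14] allowed large fields, and Bigorgne [2] gave a vector field proof in that setting. For collisions near vacuum, see Guo [8] for the Vlasov–Poisson–Boltzmann system and [5, 9, 11] for the relativistic equation without fields.

To my knowledge, [3] contains the only earlier proof for the full system. It follows the scheme of [2] and treats collisions by the relativistic Carleman representation. The present proof makes five simplifications.

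1. The identity (9) writes the Lorentz force in terms of the $\hat Z$, with coefficients independent of $v$. It replaces the null decomposition and its commutation theory.
2. We measure $\hat Z^\alpha f$ against one exact solution $m$ of the Vlasov equation. No logarithm is then lost at top order, so the first-order Glassey–Strauss formula suffices. The same weight serves at every order.
3. The chain rule for $Q$ is the derivative of Lorentz invariance. The gain term is bounded using the areas of a cap and a band on the sphere.
4. The sharp bound (4) follows by integrating $S+3$ along rays.
5. The integrals over light cones reduce to static potentials, uniformly in $c$.

Several ideas are borrowed. The vector fields are those of [10] and [4], with the boosts normalised as in [3]. The monotonicity of $t-|x|/c$ along characteristics is used in [2, 3, 14]. Counting non-translations, and spending one derivative to get sharp decay of averages, come from [2]. Lemma 4 is the decomposition of [6]. Relatives of our comparison of weights across a collision appear in [3, 9], and [9] also localises to spherical caps.

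Apart from standard linear theory, including Kirchhoff's formula, we quote only the conservation of particle number, $\int Q(f,f)\,dv=0$ (see [12]).

**Conventions.** Fix
$$\eta=\frac{2+\gamma}{16}\le\frac18,\qquad\delta=\frac{\eta}{N+20}.$$
Constants are independent of $c$ unless stated otherwise. A *combination* is a finite linear combination with constant coefficients bounded uniformly in $c$. A function is *regular* if it is smooth and, on bounded time intervals, all its derivatives are bounded and (if it depends on $v$) uniformly rapidly decreasing in $v$.

## 2. Identities and weights

Let $V$ denote any component of $\Gamma\nabla_v$ or $v\times\nabla_v$. These six fields generate the Lorentz transformations of $(v_0,v)$. The following facts are direct computations.

- Commutators of the $\hat Z$ are combinations of the $\hat Z$, and likewise for the $Z$. A commutator with a translation is a combination of translations. Each $[\hat Z,V]$ is a combination of the $V$.
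- $[\Gamma T,\hat Z]=0$ and $[\Box,Z]=0$, except that $[\Gamma T,S]=\Gamma T$ and $[\Box,S]=2\Box$.
- Each $V$ is divergence-free for the measure $dv/\Gamma$. Hence
$$Z\int h\,\frac{dv}\Gamma=\int\hat Zh\,\frac{dv}\Gamma.\tag{7}$$
Since $V$ acts linearly on $(v_0,v)$, each $Zj^\mu[f]$ is a combination of $j^\mu[\hat Zf]$ and the $j^\nu[f]$.

The identities
$$\Big(t^2-\frac{|x|^2}{c^2}\Big)\partial_0=\frac{tS-x\cdot\Omega}{c},\qquad \Big(t^2-\frac{|x|^2}{c^2}\Big)\nabla_x=t\Omega-\frac{xS-x\times R}{c^2}$$
give Klainerman's inequality
$$\tau_-|\partial_\mu\phi|\lesssim\sum_Z|Z\phi|.\tag{8}$$

Define the four-vector
$$G=\big(c^{-1}x\cdot E,\ \ tE+c^{-1}x\times B\big).$$
Substituting $\Gamma\nabla_v=\hat\Omega-\Omega$ and $v\times\nabla_v=\hat R-R$ gives the key identity
$$\Gamma K\cdot\nabla_v=E\cdot\Gamma\nabla_v-c^{-1}B\cdot(v\times\nabla_v)=E\cdot\hat\Omega-c^{-1}B\cdot\hat R-\sum_\mu G^\mu\partial_\mu.\tag{9}$$

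Next, expanding squares gives
$$|\Gamma_uv-\Gamma_vu|^2=\Gamma_u\Gamma_v\,g^2-(u_0-v_0)^2=g^2+c^{-2}\big(g^4/4+|u\times v|^2\big).$$
In particular $1+g^2/(4c^2)\le\Gamma_u\Gamma_v$, and
$$g\le|\Gamma_uv-\Gamma_vu|\le\sqrt{\Gamma_u\Gamma_v}\,g,\qquad|u-v|\le\sqrt{\Gamma_u\Gamma_v}\,g,\qquad\mathcal B\lesssim\frac{g^\gamma}{\sqrt{\Gamma_u\Gamma_v}}.\tag{10}$$

Our weights are
$$z=\Gamma x-tv=\Gamma(x-t\hat v),\qquad W=\langle v\rangle^2+\langle z\rangle,\qquad w_k=\langle v\rangle^3W^k,\qquad w=w_{20}.$$
At fixed $(t,x)$, the sum $z(u)+z(v)$ is conserved in collisions. Also $\Gamma_uz(v)-\Gamma_vz(u)=-t(\Gamma_uv-\Gamma_vu)$, so (10) gives
$$t\,g(u,v)\le W(u)^{1/2}W(v)+W(v)^{1/2}W(u).\tag{11}$$

**Lemma 1.**

(a) *$TW=0$, $\ |\partial_\mu W|\lesssim\Gamma$, $\ |\hat Z\langle v\rangle|\lesssim\langle v\rangle$, and $|\hat Zz|+|\hat ZW|\lesssim W$.*

(b) *$\tau_+\lesssim(1+t)W\lesssim\tau_-W^3$.*

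(c) *For $\lambda\ge1$, the set $U_\lambda=\{v:W\le\lambda\}$ has diameter at most $d=4\lambda^2/(1+t)$.*

(d) *$\int W^{10}w^{-1}\,dv\lesssim\tau_+^{-3}$.*

*Proof.* (a) We have $Tz=0$, $\partial_0z=-v/c$, $\partial_iz=\Gamma e_i$, $Sz=z$ and $\hat\Omega_iz_k=(b_iz_k-b_kz_i)/c$. The fields $\hat R$ rotate $z$ and $v$, and $|\hat\Omega_i\langle v\rangle|\le\Gamma$.

(b) The bound $|x|\le t|\hat v|+|z|$ gives the first inequality. It also gives
$$\frac t{2\Gamma^2}\le t(1-|b|)\le t-\frac{|x|}c+|z|\le\tau_-W .$$
Since $\Gamma^2\le W$, the second follows.

(c) For $u,v\in U_\lambda$ we have $|u-v|\le2\sqrt\lambda$. By (10) and (11), also $t|u-v|\le\sqrt\lambda\,tg\le2\lambda^2$.

(d) Summing over dyadic $\lambda$, (c) gives $\int W^{-7}dv\lesssim(1+t)^{-3}$. By (b), $W^{-3}\lesssim(1+t)^3\tau_+^{-3}$. ∎

## 3. The collision operator

Write $\mathbf v=(v_0,v)$ and $\mathbf P=\mathbf u+\mathbf v$. The outgoing four-momenta are $\frac12\mathbf P\pm\frac g2\mathbf n$, where $\mathbf n$ is the image of $(0,\omega)$ under the boost taking the time axis to the direction of $\mathbf P$. Thus $d\omega$ is the area measure on the unit sphere of the Minkowski complement $\mathbf P^\perp$, and $g\cos\vartheta$ is the Minkowski product of $\mathbf v-\mathbf u$ with $\mathbf n$.

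Since $g$ and $du/u_0$ are also Lorentz invariant,
$$(\Gamma Q(h,f))\circ\Lambda=\Gamma Q(h\circ\Lambda,f\circ\Lambda)$$
for every boost or rotation $\Lambda$. On the right, $\Lambda$ occurs only in $h$ and $f$. For regular $h,f$ we may therefore differentiate in $\Lambda$, which gives the chain rule of [3]:
$$X\big(\Gamma Q(h,f)\big)=\Gamma Q(Xh,f)+\Gamma Q(h,Xf)\tag{12}$$
for $X=V$. By bilinearity (12) holds for $X=Z$, and hence for $X=\hat Z$.

**Lemma 2.** *For $k\ge12$ and each $(t,x)$,*
$$\|w_kQ^\pm(h,f)\|_{L^\infty_v}\le C_k(1+t)^{-1-4\eta}\|w_kh\|_{L^\infty_v}\|w_kf\|_{L^\infty_v}.$$

*Proof.* We may take $h=f=1/w_k$ and $\sigma_0=1$. Put $\kappa=1+4\eta$, so that $\kappa\le3/2$ and $\kappa<3+\gamma$.

*Loss term.* By (10), $|u-v|^2\le\langle u\rangle(\langle u\rangle+|u-v|)g^2$, so $g\gtrsim\min(1,|u-v|/\langle u\rangle)$. Hence
$$\int_{U_\lambda}\mathcal B\,du\lesssim\int_{U_\lambda}(1+\lambda|u-v|^\gamma)\,du\lesssim d^3+\lambda d^{3+\gamma}\lesssim\lambda^7(1+t)^{-\kappa}.$$
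Multiply by $\lambda^{-k}$ and sum over dyadic $\lambda$.

*Gain term.* The map $\omega\mapsto-\omega$ exchanges $u'$ and $v'$, so we may restrict to $W(u')\le W(v')$. Let $P$ be the larger and $p$ the smaller of $\langle u\rangle,\langle v\rangle$. Energy conservation and $|v|^2=(v_0-c)(v_0+c)$ give
$$P\le2\max(\langle u'\rangle,\langle v'\rangle).$$
From
$$(\Gamma_u+\Gamma_v)z(v)=\Gamma_v\big(z(u')+z(v')\big)-t(\Gamma_uv-\Gamma_vu)$$
and (10) we get $|z(v)|\le|z(u')|+|z(v')|+tg$. Applying (11) to $u',v'$ now yields
$$W(v)\lesssim W(v')\,W(u')^{1/2},\qquad\text{so}\qquad\frac{w_k(v)}{w_k(u')w_k(v')}\lesssim\frac{\langle v\rangle^3}{P^3}\,W(u')^{-6}.$$
By dyadic summation it suffices to prove
$$\iint\mathcal B\,\frac{\langle v\rangle^3}{P^3}\,\mathbf 1_{U_\lambda}(u')\,d\omega\,du\lesssim\lambda^{11/2}(1+t)^{-\kappa}.\tag{13}$$
The map $\omega\mapsto u'$ multiplies distances by at least $g/2$. So for fixed $u$, the set $\{\omega:u'\in U_\lambda\}$ lies in a cap of area $\lesssim\min(1,d/g)^2\le(d/g)^\kappa$.

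*Region $P\le8\sqrt\lambda$.* Here $g\ge|u-v|/(8\sqrt\lambda)$. Since $\gamma-\kappa>-3$, the contribution to (13) is
$$\lesssim d^\kappa\int_{|u-v|\le16\sqrt\lambda}\big(|u-v|/\sqrt\lambda\big)^{\gamma-\kappa}du\lesssim\lambda^{3/2}d^\kappa .$$

*Region $P>8\sqrt\lambda$.* Only those $u$ contribute for which $u'\in U_\lambda$ for some $\omega$. For such $u$ and $\omega$ we have $\langle u'\rangle\le\sqrt\lambda$, hence $\langle v'\rangle\ge P/2$ and $|u'-v'|\ge P/4$. Apply (10) to $u',v'$ and use $\Gamma_{v'}\le\Gamma_u+\Gamma_v$ to get
$$g^2\ge\frac{P^2}{32\sqrt\lambda\,\max(\Gamma_u,\Gamma_v)}\ge\frac14 .$$
Since $\Gamma_v/\langle v\rangle$ is nonincreasing in $|v|$, we have $\max(\Gamma_u,\Gamma_v)/\min(\Gamma_u,\Gamma_v)\le P/p$. Therefore
$$\mathcal B\,(d/g)^2\lesssim\sqrt\lambda\,d^2P^{-3/2}p^{-1/2}.$$

The relation $(u_0+v_0-u_0')^2-|u+v-u'|^2=c^2$ can be rewritten as
$$u\cdot v-(u_0-c)(v_0-c)=(u+v)\cdot u'-(u_0+v_0)(u_0'-c).$$
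The right side has modulus at most $3\lambda P$, because $u_0'-c\le\lambda/(2c)$ and $u_0+v_0\le2cP$. So for fixed $|u|$, the direction of $u$ lies in a band of area
$$\lesssim\min\Big(1,\frac{\lambda P}{|u||v|}\Big)\lesssim\frac\lambda p .$$
The contribution to (13) is thus
$$\lesssim\lambda^{3/2}d^2\int_0^\infty\frac{\langle v\rangle^3|u|^2}{P^{9/2}p^{3/2}}\,d|u|\lesssim\lambda^{3/2}d^2,$$
as one sees by splitting the integral at $|u|=|v|$. Since $d=4\lambda^2/(1+t)$, this proves (13). ∎

At $(t,x)=(0,0)$ we have $w_k\approx\langle v\rangle^{2k+3}$. So $Q^\pm$ are bounded bilinear maps for the norms $\sup_v\langle v\rangle^{2k+3}|h|$, $k\ge12$. Together with (12), this shows that $Q$ preserves regularity.

## 4. Transport in a given field

Call a regular field $F$ *$A$-admissible* if, for $|\alpha|\le N$,
$$|Z^\alpha F|\le A\,\tau_+^{-1+\delta|\alpha|}\tau_-^{-1},\qquad|Z^\alpha G|\le A\,\tau_+^{-1+\delta\max(1,|\alpha|)}.\tag{14}$$
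Put $L=T+K\cdot\nabla_v$, and
$$[h](t,x)=\sup\Big\{\Big|\int\psi(v)\,h\,dv\Big|:\ |\psi|+|\nabla\psi|\le\langle v\rangle^5\Big\}.$$
In this section constants may depend on $A$, which need not be small.

**Proposition 3.** *Let $F$ be $A$-admissible and $1\le n\le N$. Let $f$ be a regular solution of $\Gamma Lf=q$ such that, for $|\alpha|\le n$,*
$$|\hat Z^\alpha f|\le1/w\ \text{ at }t=0,\qquad|\hat Z^\alpha q|\le\Gamma(1+t)^{-1-2\eta}/w .$$
*Then, for $|\alpha|\le n$:*

(a) *$|\hat Z^\alpha f|\lesssim(1+t)^\eta/w$;*

(b) *$[T\hat Z^\alpha f]\lesssim\tau_+^{-4-2\eta}$;*

(c) *$\big|\int\langle v\rangle^5\hat Z^\alpha f\,dv\big|\lesssim\tau_+^{-3}$, provided $|\alpha|<n$;*

(d) *$\int\langle v\rangle^5|\hat Z^\alpha f|\,dv\lesssim\tau_+^{-3+\delta|\alpha|}$.*

*Proof.* **Step 1: characteristics.** Along a characteristic of $L$, the quantity $t-|x|/c$ increases at a rate of at least $1-|b|\ge1/(2\Gamma^2)$. Hence $\int_0^\infty\Gamma^{-2}\tau_-^{-2}dt\le4$. By Cauchy–Schwarz,
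$$a:=\Gamma^{-1}\tau_-^{-1}(1+t)^{-3/4}\qquad\text{satisfies}\qquad\int_0^\infty a\,dt\le3 .$$
By (9), (14) and Lemma 1(a),
$$|L\langle v\rangle|\lesssim a\langle v\rangle,\qquad|LW|\lesssim aW+(1+t)^{-1+\delta}.$$
Apply Grönwall's lemma forwards and backwards. Between times $0$ and $t$, the weight $\langle v\rangle$ changes by a bounded factor, and $W$ by a factor $O((1+t)^\delta)$.

Define $m>0$ by $Lm=0$ and $m=1/w$ at $t=0$. Then
$$(1+t)^{-20\delta}\lesssim mw\lesssim(1+t)^{20\delta}.\tag{15}$$

**Step 2: proof of (a).** Let $H(\alpha)$ count the factors of $\hat Z^\alpha$ that are not translations. We show that
$$|\hat Z^\alpha f|\lesssim(1+t)^{\delta H(\alpha)}m.\tag{16}$$
By (15), this implies (a).

Write (9) as $\Gamma L=\Gamma T+\sum_Y\varphi_Y\hat Y$. The coefficient $\varphi_Y$ is a component of $-G$ if $Y$ is a translation, and a bounded multiple of a component of $F$ otherwise. Let $\tilde Z^\alpha$ be $\hat Z^\alpha$ with each $S$ replaced by $S+1$. Then $\Gamma T\hat Z^\alpha=\tilde Z^\alpha\Gamma T$, so
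$$\Gamma L\hat Z^\alpha f=\tilde Z^\alpha q+\sum_Y\Big(\varphi_Y\hat Y\hat Z^\alpha f-\tilde Z^\alpha(\varphi_Y\hat Yf)\Big).$$
The terms of order $|\alpha|+1$ in $f$ cancel. In each surviving term, some factor of $\tilde Z^\alpha$ has fallen on $\varphi_Y$, has been commuted with $\hat Y$, or has contributed the $1$ of $S+1$. So the sum is a combination of terms $(Z^\beta\varphi_Y)\hat Z^{\beta'}f$ with $|\beta|,|\beta'|\le|\alpha|$. They are of two kinds.

- *$Y$ is not a translation, or $Z^\beta$ contains one.* In the first case use (14). In the second, commute the translation to the left and use (8) and (14). Either way,
$$\Gamma^{-1}|Z^\beta\varphi_Y|\lesssim\Gamma^{-1}\tau_-^{-1}(1+t)^{-1+\eta}\le a\,(1+t)^{-\eta}.$$
- *$Y$ is a translation and $Z^\beta$ contains none.* Put $l=\max(1,|\beta|)$. Then $|Z^\beta\varphi_Y|\lesssim(1+t)^{-1+\delta l}$. Also $H(\beta')\le H(\alpha)-l$, because $Y$ commutes with translations and its other commutators are translations.

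Fix a characteristic, along which $m$ is constant. For $0\le i\le n$, let
$$y_i(t)=\sup_{s\le t}\ \max_{|\alpha|\le n,\ H(\alpha)\le i}\ \frac{|\hat Z^\alpha f|(s)}{(1+s)^{\delta i}\,m}.$$
For $H(\alpha)\le i$, the preceding bounds and (15) give
$$\frac{|L\hat Z^\alpha f|}m\lesssim(1+t)^{-1-\eta}+a\,y_n+(1+t)^{-1+\delta i}\sum_{i'<i}y_{i'} .$$
The last sum is empty if $i=0$. Integrating in time,
$$y_i(t)\lesssim1+\int_0^ta\,y_n\,ds+\sum_{i'<i}y_{i'}(t).$$
By induction on $i$, every $y_i(t)$ is $\lesssim1+\int_0^ta\,y_n\,ds$. Grönwall's lemma gives $y_n\lesssim1$, and then all $y_i\lesssim1$. This is (16).

**Step 3: proof of (b).** By the middle expression in (9), $\Gamma T\hat Z^\alpha f$ is a combination of terms $\hat Z^\beta q$ and $(Z^\beta F)\,V\hat Z^{\beta'}f$ with $|\beta|,|\beta'|\le|\alpha|$. Integrate against $\psi\,dv/\Gamma$ and move $V$ onto $\psi$. Since $|\psi|+|V\psi|\lesssim W^3$, part (a) and Lemma 1(b),(d) give
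$$[T\hat Z^\alpha f]\lesssim\int\Big((1+t)^{-1-2\eta}+\tau_+^{-1+2\eta}\tau_-^{-1}\Big)\frac{W^3}w\,dv\lesssim\tau_+^{-1-2\eta}\int\frac{W^6}w\,dv\lesssim\tau_+^{-4-2\eta}.$$

**Step 4: proof of (c).** Let $h=\hat Z^\alpha f$ with $|\alpha|<n$, and let $\varrho=\int\langle v\rangle^5h\,dv$. Since $(S+3)h=t\,Th+\nabla_x\cdot(zh/\Gamma)$,
$$(S+3)\varrho=t\int\langle v\rangle^5\,Th\,dv+\nabla_x\cdot\int\langle v\rangle^5zh\,\frac{dv}\Gamma .$$
The first term is $O(\tau_+^{-3-2\eta})$ by (b). By (8), (7), part (a) and Lemma 1, the second is
$$\lesssim\tau_-^{-1}(1+t)^\eta\int\frac{W^4}w\,dv\lesssim\tau_+^{-1+\eta}\int\frac{W^7}w\,dv\lesssim\tau_+^{-4+\eta}\le\tau_+^{-3-2\eta}.$$
Now $\frac d{d\lambda}\big(\lambda^3\varrho(\lambda t,\lambda x)\big)=\lambda^2\big((S+3)\varrho\big)(\lambda t,\lambda x)$. Therefore
$$|\varrho(t,x)|\lesssim\int_0^1\frac{\lambda^2\,d\lambda}{(1+\lambda(t+|x|))^{3+2\eta}}\lesssim\tau_+^{-3}.$$

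**Step 5: proof of (d).** We apply Steps 2–4 to $m$ itself, with $q=0$ and $n=1$. At $t=0$ the function $m-1/w$ vanishes, so there
$$\hat Z(m-1/w)=(\hat Zt)\,L(m-1/w)=-(\hat Zt)\,K\cdot\nabla_v(1/w).$$
At $t=0$ we also have $|\hat Zt|\le\langle x\rangle$, $|K|\lesssim\langle x\rangle^{-1}$ and $|\nabla_vw|\lesssim w$. Hence $|\hat Zm|\lesssim1/w$ at $t=0$, and Step 2 applies.

Steps 3 and 4 are needed only for $\alpha=0$. In that case the decay from Step 2 justifies their integrations by parts. We conclude that $\int\langle v\rangle^5m\,dv\lesssim\tau_+^{-3}$. Together with (16), this proves (d). ∎

## 5. The field

Fix $(t,x)$ and put $r=|y-x|$. Let $\mathcal M\phi$ be the mean of $\phi(y)$ over the sphere $r=ct$.

**Lemma 4 (Glassey–Strauss).** *Let $h$ be a regular function times a polynomial in $(t,x)$, and let $|\chi(v)|+|\nabla\chi(v)|\lesssim\langle v\rangle$. Suppose $\Box\phi=\partial_\mu\int\chi h\,dv$, with zero Cauchy data. Put $\bar h=\int\langle v\rangle^5|h|\,dv$. Then*
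$$|\phi(t,x)|\lesssim\int_{r\le ct}\Big(\frac{\bar h}{r^2}+\frac{[Th]}r\Big)(t-r/c,y)\,dy+ct\,\mathcal M\bar h(0,\cdot).$$

*Proof.* We have
$$\phi=\frac1{4\pi}\int_{r\le ct}\int\chi\,(\partial_\mu h)(t-r/c,y,v)\,dv\,\frac{dy}r .$$
Let $\omega=(y-x)/r$ and $D=\nabla_x-\omega\partial_0$. Then $(Dh)(t-r/c,y,v)=\nabla_y\big(h(t-r/c,y,v)\big)$, and
$$\partial_0=\frac{c^{-1}T-b\cdot D}{1+b\cdot\omega},\qquad\nabla_x=D+\omega\partial_0 .$$
Since $1+b\cdot\omega\ge1/(2\Gamma^2)$, the coefficients and their first derivatives in $\omega$ and $v$ are $O(\langle v\rangle^4)$. The terms containing $T$ contribute $[Th]/r$. Integrating the terms containing $D$ by parts in $y$ gives $\bar h/r^2$ and the boundary term at $r=ct$. ∎

**Integrals over the cone.** Let $s=t-r/c\ge0$. Then $|t-|x|/c|\le s+|y|$, so
$$\tau_+(s,y)\ge\tfrac12\big(\tau_-(t,x)+|y|\big).\tag{17}$$
It follows that for $i\in\{1,2\}$, $p>3-i$ and $p\ne3$,
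$$\int_{r\le ct}\frac{dy}{\tau_+(s,y)^p\,r^i}\lesssim\int_{\mathbb R^3}\frac{dy}{(\tau_-+|y|)^p\,|x-y|^i}\lesssim\tau_+^{-i}\max\big(\tau_+^{3-p},\tau_-^{3-p}\big).\tag{18}$$
Here $\tau_\pm$ without arguments are evaluated at $(t,x)$. For the last step, put $\ell=\tau_-+|x|\approx\tau_+$. The regions $|x-y|\le\ell/2$ and $|y|\ge2\ell$ each contribute $O(\ell^{3-p-i})$. On the rest, use $|x-y|^{-i}\lesssim\ell^{-i}$.

**Initial terms.** Put $\ell_\pm=1+\big|ct\pm|x|\big|\ge\tau_\pm$. Then
$$\ell_+\,\mathcal M\langle y\rangle^{-3}\lesssim\tau_+^{-1}\tau_-^{-1},\qquad\ell_+\,\mathcal M\langle y\rangle^{-2}\lesssim\tau_+^{-1+\delta}.\tag{19}$$
If $\ell_-\ge\ell_+/2$, this holds because $\langle y\rangle\approx\ell_+$ on the sphere. Otherwise $ct|x|\gtrsim\ell_+^2$, and (19) follows from
$$\mathcal M\langle y\rangle^{-p}=\frac1{2ct|x|}\int_{\ell_--1}^{\ell_+-1}\langle\lambda\rangle^{-p}\lambda\,d\lambda .$$
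Suppose $|\phi|\le\langle y\rangle^{1-p}$ and $|\partial\phi|\le\langle y\rangle^{-p}$ at $t=0$. Kirchhoff's formula then gives $|\phi^{\rm free}|\lesssim\ell_+\mathcal M\langle y\rangle^{-p}$. So (19) controls both free waves and the boundary term of Lemma 4.

**Proposition 5.** *Let $(f,F)$ be a regular solution of (2). Suppose that for $|\alpha|\le N$ the bounds (a), (b), (d) of Proposition 3 hold with constant $\epsilon'$. Suppose also that $|\partial^kF(0,x)|\le M'\langle x\rangle^{-2-k}$ for $k\le N+1$. Then $F$ is $C(M'+\epsilon')$-admissible, and*
$$|E-E^{\rm free}|+c\,|B-B^{\rm free}|\le\frac{C\epsilon'}{\tau_+\tau_-},\qquad C=C(N,\gamma).\tag{20}$$

*Proof.* From (2), $\Box E=-\nabla j^0-\partial_0j$ and $\Box B=\nabla\times j$. Moreover
$$\Box G=\big(c^{-1}x\cdot\Box E,\ \ t\,\Box E+c^{-1}x\times\Box B\big)-2c^{-1}(j^0,j).$$
Let $\xi$ denote any of $1,\ t,\ x_i/c$. Each $Z\xi$ is a combination of these functions, and $|\xi|\le\tau_+$, $|T\xi|\le1$. By the commutation rules of Section 2, with $|\beta|\le|\alpha|$:

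- $\Box Z^\alpha F$ is a combination of terms $\partial_\mu j^\nu[\hat Z^\beta f]$;
- $\Box Z^\alpha G$ is a combination of terms $\partial_\mu j^\nu[\xi\hat Z^\beta f]$ and $j^\nu[\hat Z^\beta f]$.

At $t=0$ we have $|Z^\alpha F|+\langle x\rangle|\partial Z^\alpha F|\lesssim M'\langle x\rangle^{-2}$. The same holds for $G$ with $\langle x\rangle^{-1}$ on the right. By (a) and Lemma 1(d), $\int\langle v\rangle^5|\hat Z^\beta f|\,dv\lesssim\epsilon'\langle x\rangle^{-3}$ at $t=0$. So (19) bounds all free waves and boundary terms as required. It remains to estimate the cone integrals.

For $Z^\alpha F$, take $h=\hat Z^\beta f$ and $\theta=\delta|\alpha|$. By (b), (d) and (17), on the cone
$$\bar h\lesssim\epsilon'\,\tau_-(t,x)^{-1}\tau_+(s,y)^{-2+\theta},\qquad[Th]\lesssim\epsilon'\,\tau_+(s,y)^{-4}.$$
By (18), the integral in Lemma 4 is $\lesssim\epsilon'\tau_+^{-1+\theta}\tau_-^{-1}$.

For $Z^\alpha G$, take $h=\xi\hat Z^\beta f$ and $\theta=\delta\max(1,|\alpha|)>0$. Then
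$$\bar h\lesssim\epsilon'\tau_+^{-2+\theta},\qquad[Th]+|j^\nu[\hat Z^\beta f]|\lesssim\epsilon'\tau_+^{-3+\theta}.$$
By (18), the integral in Lemma 4 and the retarded potential of $j^\nu[\hat Z^\beta f]$ are both $\lesssim\epsilon'\tau_+^{-1+\theta}$. This proves admissibility.

Finally, (20) is the case $\alpha=0$ without the free wave. For $cB$ we apply Lemma 4 with $\chi=cb_i=\hat v_i$, which satisfies $|\chi|+|\nabla\chi|\lesssim\langle v\rangle$. ∎

## 6. Proof of the Theorem

Let $\epsilon\le1$, and assume first that the data are regular. Set $f^{(0)}=0$ and $F^{(0)}=0$. Define $f^{(\ell+1)}$ by the linear problem
$$(T+K^{(\ell)}\cdot\nabla_v)f^{(\ell+1)}=Q(f^{(\ell)},f^{(\ell)}),\qquad f^{(\ell+1)}(0)=f_0 .$$
Since $\nabla_v\cdot K^{(\ell)}=0$ and $\int Q\,dv=0$, the current of $f^{(\ell+1)}$ is conserved. So (2) has a solution $F^{(\ell+1)}$ with this source and with data $F_0$. All iterates are global and regular.

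**Initial values.** Let $\mathcal D$ be any product of at most $N$ of the operators $\partial_\mu$ and $V$. We claim that at $t=0$, uniformly in $\ell$,
$$|\mathcal Df^{(\ell)}|\lesssim\epsilon/w_{20+N},\qquad|\partial^kF^{(\ell)}|\le M'\langle x\rangle^{-2-k}\quad(k\le N+1),\tag{21}$$
with constants depending only on $\gamma,\sup\sigma_0,N,M$.

We induct on the number of factors $\partial_0$, for all $\ell$ at once. If there are none, (21) follows from (3), because $\langle v\rangle^Nw_{20+N}\lesssim(\langle x\rangle\langle v\rangle)^{3N+43}$ at $t=0$. To remove one factor $\partial_0$ from $f^{(\ell+1)}$, use
$$\partial_0f^{(\ell+1)}=-b\cdot\nabla_xf^{(\ell+1)}+v_0^{-1}\Big(\Gamma Q(f^{(\ell)},f^{(\ell)})-\Gamma K^{(\ell)}\cdot\nabla_vf^{(\ell+1)}\Big).$$
The derivatives of the right side are controlled by (12), Lemma 2 and the middle expression in (9). Here we use that repeated $V$-derivatives of $b$ are $O(1)$ and those of $v_0^{-1}$ are $O(v_0^{-1})$. To remove one factor $\partial_0$ from $F^{(\ell+1)}$, use (2) and the bound $\int w_{20+N}^{-1}\,dv\lesssim\langle x\rangle^{-3-N}$ at $t=0$. This proves (21).

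Since $\langle x\rangle\le W$ at $t=0$, it follows that $|\hat Z^\alpha f^{(\ell)}|\lesssim\epsilon/w$ at $t=0$ for $|\alpha|\le N$.

**Uniform bounds.** Let $A=C(M'+1)$, with $C$ from Proposition 5. Suppose that
$$F^{(\ell)}\text{ is $A$-admissible},\qquad|\hat Z^\alpha f^{(\ell)}|\le\sqrt\epsilon\,(1+t)^\eta/w\quad(|\alpha|\le N).\tag{22}$$
This holds for $\ell=0$. By (12) and Lemma 2, $q=\Gamma Q(f^{(\ell)},f^{(\ell)})$ satisfies
$$|\hat Z^\alpha q|\lesssim\epsilon\,\Gamma(1+t)^{-1-2\eta}/w .$$
By linearity, Proposition 3 with $n=N$ gives (a)–(d) for $f^{(\ell+1)}$ with constant $\epsilon'=C_A\epsilon$. Choose $\epsilon_0\le1$ so that $C_A\sqrt{\epsilon_0}\le1$. Then (a) and Proposition 5 give (22) for $\ell+1$. Hence (4), (20) and (22) hold for all iterates.

**Convergence.** In this paragraph constants may depend on $c$ and on a bounded time interval. Let $\|h\|=\sup_{x,v}\langle v\rangle^{27}|h|$ and
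$$\Delta_\ell(t)=\|(f^{(\ell+1)}-f^{(\ell)})(t)\|+\|(F^{(\ell+1)}-F^{(\ell)})(t)\|_{L^\infty}.$$
For $\ell\ge1$, the difference $h=f^{(\ell+1)}-f^{(\ell)}$ vanishes at $t=0$ and solves $(T+K^{(\ell)}\cdot\nabla_v)h=e$, where
$$e=Q(f^{(\ell)},f^{(\ell)})-Q(f^{(\ell-1)},f^{(\ell-1)})-(K^{(\ell)}-K^{(\ell-1)})\cdot\nabla_vf^{(\ell)} .$$
Since $\Gamma\nabla_v=\hat\Omega-\Omega$, (22) and Lemma 1(b) give $\|\nabla_vf^{(\ell)}\|\lesssim1$. With the remark after Lemma 2, this gives $\|e\|\lesssim\Delta_{\ell-1}$. Integrating along characteristics,
$$\|h(t)\|\lesssim\int_0^t\Delta_{\ell-1}\,ds .$$
Integration by parts in $v$ gives $[Th]\lesssim\|h\|+\|e\|$. The difference of the fields has zero Cauchy data, so Lemma 4, in polar coordinates, bounds it by $C\int_0^t(\|h\|+\|e\|)\,ds$. Thus $\Delta_\ell(t)\le C\int_0^t\Delta_{\ell-1}\,ds$, and $\Delta_\ell(t)\lesssim(Ct)^\ell/\ell!$.

The iterates therefore converge. By (22) their derivatives of order at most $N$ are locally bounded, uniformly in $\ell$, so they converge in $C^{N-1}_{\rm loc}$. By dominated convergence, the limit solves (1)–(2) and satisfies (4) and (20).

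**General data.** Mollify $f_0$ and $F_0$ in $x$ with the same kernel, and mollify $f_0$ in $v$. Then replace $f_0$ by
$$\chi(v/n)f_0+\varphi(v)\int\big(1-\chi(u/n)\big)f_0(x,u)\,du,$$
where $\chi,\varphi\in C_c^\infty$, $\chi=1$ near $0$, and $\int\varphi=1$. The new data are regular and satisfy the constraints. They satisfy (3) up to a fixed factor. The bounds above are uniform as the mollification is removed and $n\to\infty$. The Arzelà–Ascoli theorem then gives a solution with the original data, satisfying (4) and (20).

**The bounds (5) and (6).** By Kirchhoff's formula and the first bound in (19), $|F^{\rm free}|\le C_1(M+\epsilon)/(\tau_+\tau_-)$ with $C_1$ absolute. Under the additional hypothesis, likewise $|B^{\rm free}|\le C_1M/(c\tau_+\tau_-)$. Decrease $\epsilon_0$ so that $\epsilon$ and the numerator in (20) are at most $M$. Then (5) and (6) follow.

**Positivity.** Let $f_0\ge0$ and $f_-=\max(-f,0)$. Write (1) as $Lf+\nu f=Q^+(f,f)$, where $\nu=\iint\mathcal Bf(u)\,d\omega\,du$ is bounded on bounded time intervals. We have
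$$Q^+(f,f)\ge-Q^+(f_-,|f|)-Q^+(|f|,f_-).$$
Integrating along characteristics gives $\|f_-(t)\|\le C\int_0^t\|f_-\|\,ds$ on such intervals. Hence $f_-=0$. ∎
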